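\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\At}{\operatorname{At}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ct}{Completeness theorem (ZFC)}

\begin{document}

\title{Conservation by Equations. Sikorski's Theorem Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short constructive proof is given of Rinaldi and Wessel's formal Nullstellensatz
for maps from a distributive lattice to a finite Boolean algebra,
and hence of their syntactical form of Sikorski's extension theorem.
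A derivation of inconsistency yields a finite system of lattice equations,
and the atom that the Nullstellensatz asks for is found from this system by truth tables.
The lattice need not have decidable equality.
The argument applies to Heyting algebras as well.
\end{abstract}

\maketitle

\section{Introduction}

Sikorski's extension theorem \cite[\S 33]{sikorski} says that complete Boolean algebras
are injective among Boolean algebras.
They remain injective in the larger category of distributive lattices \cite{balbes,bb}.
These results depend on choice principles even when the target is finite.
For a finite target $B$, however, Rinaldi and Wessel \cite{rw} found a constructive counterpart.
They present the lattice maps $L \to B$ by an entailment relation,
and prove that enlarging $L$ extends this relation conservatively.
Their main theorem, of which conservation is a quick consequence, is a \emph{formal Nullstellensatz}:
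finitely many prescriptions of values for such a map are inconsistent
exactly when, for some atom of $B$, a certain inequality holds in $L$.

The difficulty is to find the atom.
We cannot try the atoms in turn, because inequalities in $L$ need not be decidable.
The proof in \cite{rw}, the only one we know of for general $B$,
therefore carries the assertion that there is a suitable atom through the whole derivation.
For this it uses a criterion for inconsistency \cite[Lemma 2.2]{rw}
that comes from cut elimination \cite{rwcut} and has to be verified for each axiom.
The axiom of totality calls for a cut rule involving all atoms at once \cite[Lemma 3.9]{rw},
which rests in turn on a combinatorial principle for undecidable subsets of a finite set
\cite[Lemma 3.7]{rw}.

We do without these three lemmas by looking for the atom where a search \emph{is} possible.
A derivation depends on only finitely many equations of $L$.
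If it derives an inconsistency, then these equations, together with the prescribed values,
have no solution in $B$.
As $B$ is a power of $\two = \{0,1\}$, they already have no solution in one coordinate,
and truth tables tell us which.
This coordinate is the atom.
The inequality then follows because equations without a solution in $\two$
can be solved only in a trivial lattice.

The ingredients have a history.
Passing to coordinates mirrors the classical observation that a product of injective objects is injective.
The case $B = \two$ goes back to Cederquist and Coquand \cite{cc}.
Lemma \ref{lem:two} is a standard consequence of the prime ideal theorem.
Our proof of it splits cases in the manner of dynamical algebra \cite{clr},
and is a variant of the simultaneous collapse theorem of Coquand and Lombardi \cite{cl}.
The easy half of the Nullstellensatz, and the deduction of conservation, follow \cite{rw};
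we include their proofs.
The theorems are thus those of Rinaldi and Wessel.
What we contribute is the proof of the hard half by way of equations.

\subsection*{On foundations}
As in \cite{rw}, the setting is constructive set theory $\mathbf{CZF}$ \cite{ar},
except for statements marked $\mathbf{ZFC}$.
We call a set \emph{finite} if its elements can be listed as $s_1, \dots, s_n$,
with $n \geq 0$ and repetitions allowed,
and \emph{discrete} if its equality is decidable.
Over a finite discrete set we may search for an element with a decidable property,
and we may make one choice for each element.
Both principles are provable by induction on the number of elements.

\section{Entailment relations}

An \emph{entailment relation} \cite{scott} on a set $S$ relates finite subsets of $S$
and is closed under the rules
\[
\frac{U \between V}{U \vdash V}\ (\mathrm{R})
\qquad\quad
\frac{U \vdash V}{U, U' \vdash V, V'}\ (\mathrm{M})
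\qquad\quad
\frac{U \vdash V, s \qquad U, s \vdash V}{U \vdash V}\ (\mathrm{T})
\]
Here commas denote unions, and $U \between V$ says that $U \cap V$ is inhabited.
Rule (T) is called \emph{cut}.
In the relation \emph{generated} by a set of axioms,
$U \vdash V$ holds if it has a finite derivation from the axioms by these rules.
A finite set $X$ is \emph{inconsistent} if $X \vdash \emptyset$, written $X \vdash$.
An \emph{ideal element} is a subset $\alpha$ of $S$ such that
$U \vdash V$ and $U \subseteq \alpha$ imply $V \between \alpha$.

The next result \cite{scott,cc} will serve only to recover the classical extension theorem
in Corollary \ref{cor:inj}.

\begin{ct}
Every entailment relation for which $\emptyset \vdash \emptyset$ fails has an ideal element.
\end{ct}

\section{Sikorski by equations}

\subsection{On lattices and equations}

Lattices are distributive and bounded, and lattice maps preserve $\wedge$, $\vee$, $0$ and $1$.
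A lattice is \emph{trivial} if $0 = 1$ holds in it.
For elements $u, v$ of a lattice $L$, the interval $[u \wedge v, u]$ is a lattice in its own right,
which is trivial exactly when $u \leq v$.
By distributivity,
\begin{equation}\label{eq:interval}
L \to [u \wedge v, u], \qquad x \mapsto u \wedge (x \vee v)
\end{equation}
is a lattice map.
It sends every $x \geq u$ to the top and every $x \leq v$ to the bottom.

A \emph{system} is a finite list of equations between terms
built from variables $\xi_1, \dots, \xi_n$ by means of $\wedge$, $\vee$, $0$ and $1$.
Lattice maps take solutions to solutions.
Whether a system has a solution in $\two$ is decidable, as there are only $2^n$ candidates.

\begin{lem}\label{lem:two}
If a system $\Sigma$ has a solution in a lattice $L$ but none in $\two$, then $L$ is trivial.
\end{lem}

\begin{proof}
We use induction on the number of variables, for all $L$ at once.
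If there are no variables, the two sides of some equation have the values $0$ and $1$ in $\two$,
hence also in $L$, and so $L$ is trivial.

Otherwise, let $\Sigma[0]$ and $\Sigma[1]$ arise by substituting $0$ and $1$ for the last variable.
Neither has a solution in $\two$.
Let $z$ be the last entry of a solution of $\Sigma$ in $L$.
The lattice map $L \to [0,z]$, $x \mapsto z \wedge x$, sends $z$ to the top,
so $\Sigma[1]$ has a solution in $[0,z]$.
By induction $[0,z]$ is trivial, that is, $z = 0$.
But then $\Sigma[0]$ has a solution in $L$, and by induction $L$ is trivial.
\end{proof}

From now on $L$ is an arbitrary lattice and $B$ is a finite discrete Boolean algebra.
We use the usual representation of $B$ \cite[VII, \S 3]{lq}:
the set $\At B$ of its atoms is finite, and the maps
\[
\pi_e : B \to \two, \qquad \pi_e(a) = 1 \iff e \leq a \qquad (e \in \At B)
\]
are the coordinates of an isomorphism of Boolean algebras $B \cong \two^{\At B}$.

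\subsection{From entailments to equations}

Following \cite{rw}, let $\vdash$ be the entailment relation on $L \times B$ generated by the axioms
\begin{align*}
(x,a), (x,b) &\vdash \qquad\qquad (a \neq b) \tag{s}\\
(x,a), (y,b) &\vdash (x \wedge y, a \wedge b) \tag{$\wedge$}\\
(x,a), (y,b) &\vdash (x \vee y, a \vee b) \tag{$\vee$}\\
&\vdash (0_L, 0_B) \tag{$\bot$}\\
&\vdash (1_L, 1_B) \tag{$\top$}\\
&\vdash \{ (x,a) : a \in B \} \tag{t}
\end{align*}
The axioms say that a relation is single-valued, preserves the operations, and is total.
The ideal elements are therefore the graphs of the lattice maps $L \to B$.

In particular, no lattice map contains an inconsistent set.
The next lemma is a finite form of this soundness property.

\begin{lem}\label{lem:system}
Let $X = \{ (x_1,a_1), \dots, (x_k,a_k) \}$ be inconsistent.
Then there is a system $\Sigma$ which has a solution in $L$ beginning with $x_1, \dots, x_k$,
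but no solution in $B$ beginning with $a_1, \dots, a_k$.
\end{lem}

\begin{proof}
Fix a derivation of $X \vdash$.
Prolong $x_1, \dots, x_k$ to a tuple $\bx = (x_1, \dots, x_n)$
that includes every element of $L$ occurring in an axiom of the derivation.
Let $\bc \in B^n$ begin with $a_1, \dots, a_k$.
It suffices to show
\[
\text{some equation holds at } \bx \text{ and fails at } \bc, \tag{$\ast$}
\]
for then $\Sigma$ is obtained by taking one such equation for each of the finitely many $\bc$.

Put $Z = \{ (x_1,c_1), \dots, (x_n,c_n) \}$.
We claim that for every $U \vdash V$ in the derivation,
\[
\text{if } U \subseteq Z, \text{ then } V \between Z \text{ or } (\ast).
\]
Since $X \subseteq Z$, the claim for $X \vdash \emptyset$ is $(\ast)$.
Rules (R) and (M) are immediate.
For (T), the first premise gives $V \between Z$ or $(\ast)$ or $s \in Z$,
and in the last case the second premise applies.
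Now let $U \vdash V$ be an axiom of the derivation, with $U \subseteq Z$.
\begin{itemize}
\item For (t), the element $x$ is some $x_i$, so $(x_i,c_i) \in V \cap Z$.
\item For (s), there are $i, j$ with $x_i = x_j$ and $c_i \neq c_j$,
so $\xi_i = \xi_j$ witnesses $(\ast)$.
\item For the other axioms, $V = \{ (t(\bx), t(\bc)) \}$,
where $t$ is a term $\xi_i \wedge \xi_j$, $\xi_i \vee \xi_j$, $0$ or $1$.
By the choice of $\bx$ we have $t(\bx) = x_l$ for some $l$.
As $B$ is discrete, either $t(\bc) = c_l$, whence $V \between Z$,
or the equation $t = \xi_l$ witnesses $(\ast)$. \qedhere
\end{itemize}
\end{proof}

Observe that $\bx$ may have repetitions and that $Z$ need not be single-valued.
At no point did we test two elements of $L$ for equality.

\subsection{The formal Nullstellensatz}

For a finite set $X \subseteq L \times B$ and an atom $e$ of $B$, put
\[
u_e(X) = \bigwedge \{ x : (x,a) \in X,\ e \leq a \},
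\qquad
v_e(X) = \bigvee \{ x : (x,a) \in X,\ e \nleq a \}.
\]
Both sets are finite because the order of $B$ is decidable.
As $e \nleq a$ is equivalent to $e \leq -a$,
these are the elements written $\bigwedge_{a \geq e} \bigwedge X_a$ and
$\bigvee_{a \geq e} \bigvee X_{-a}$ in \cite{rw}.
The following is therefore \cite[Theorem 3.10]{rw}.

\begin{thm}[Weak Nullstellensatz]\label{thm:main}
Let $X \subseteq L \times B$ be finite. The following are equivalent.
\begin{enumerate}
\item[(i)] $X \vdash$
\item[(ii)] $u_e(X) \leq v_e(X)$ for some $e \in \At B$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $X = \{ (x_1,a_1), \dots, (x_k,a_k) \}$.

Assume (i), and take $\Sigma$ and its solution $\bx$ in $L$ from Lemma \ref{lem:system}.
For each atom $e$, let $\Sigma_e$ be $\Sigma$ together with the equations
\[
\xi_1 = \pi_e(a_1), \quad \dots, \quad \xi_k = \pi_e(a_k),
\]
whose right-hand sides are constants $0$ or $1$.
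If every $\Sigma_e$ had a solution in $\two$,
these would be the coordinates of a solution of $\Sigma$ in $B \cong \two^{\At B}$
beginning with $a_1, \dots, a_k$, and there is no such solution.
A finite search thus yields an atom $e$ for which $\Sigma_e$ has no solution in $\two$.
Put $u = u_e(X)$ and $v = v_e(X)$.
For $i \leq k$ we have $x_i \geq u$ if $\pi_e(a_i) = 1$, and $x_i \leq v$ if $\pi_e(a_i) = 0$.
Hence the map \eqref{eq:interval} takes $\bx$ to a solution of $\Sigma_e$ in $[u \wedge v, u]$.
By Lemma \ref{lem:two} this interval is trivial, that is, $u \leq v$.

Conversely, assume that $u \leq v$, where $u = u_e(X)$ and $v = v_e(X)$.
Let $a$ be the meet of those $a_i$ that lie above $e$, and $b$ the join of the others,
so that $\pi_e(a) = 1$ and $\pi_e(b) = 0$.
Cuts with $(\top)$ and $(\wedge)$ give $X \vdash (u,a)$,
and cuts with $(\bot)$ and $(\vee)$ give $X \vdash (v,b)$.
Since $u \wedge v = u$, axiom $(\wedge)$ now gives $X \vdash (u, a \wedge b)$.
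But $a \neq a \wedge b$, so $X \vdash$ by (s).
\end{proof}

Arbitrary conclusions reduce to the empty one, which gives \cite[Corollary 3.11]{rw}.

\begin{cor}[Formal Nullstellensatz]\label{cor:formal}
Let $X \subseteq L \times B$ be finite, and let $(y_1,b_1), \dots, (y_m,b_m) \in L \times B$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $X \vdash (y_1,b_1), \dots, (y_m,b_m)$
\item[(ii)] For every set $X' = X \cup \{ (y_1,b_1'), \dots, (y_m,b_m') \}$
with $b_i' \neq b_i$ for all $i$, there is $e \in \At B$ such that $u_e(X') \leq v_e(X')$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $U \vdash V, (y,b)$ if and only if $U, (y,b') \vdash V$ for all $b' \neq b$.
From left to right, cut with (s).
From right to left, cut the pairs $(y,b')$ one after another out of axiom (t) for $y$.
Use this equivalence $m$ times, and apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Conservation and extension}

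Let $\phi : L \to L'$ be an injective lattice map,
and let $\vdash'$ be the entailment relation on $L' \times B$ generated by the same axioms.
Define $f : L \times B \to L' \times B$ by $f(x,a) = (\phi(x),a)$.

\begin{prop}[Conservation]\label{prop:cons}
For all finite $X, Y \subseteq L \times B$, we have $X \vdash Y$ if and only if $f(X) \vdash' f(Y)$.
\end{prop}

\begin{proof}
For every finite $X' \subseteq L \times B$ and every atom $e$,
\[
u_e(f(X')) = \phi(u_e(X')) \qquad\text{and}\qquad v_e(f(X')) = \phi(v_e(X')).
\]
An injective lattice map preserves and reflects order.
Hence condition (ii) of Corollary \ref{cor:formal} holds for $X$ and $Y$
exactly when it holds for $f(X)$ and $f(Y)$.
\end{proof}

\begin{cor}[$\mathbf{ZFC}$]\label{cor:inj}
For every lattice map $\alpha : L \to B$ there is a lattice map $\beta : L' \to B$
with $\beta \circ \phi = \alpha$.
Thus finite Boolean algebras are injective distributive lattices.
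\end{cor}

\begin{proof}
Identify maps with their graphs.
Let $U \vdash'' V$ mean that $f(X), U \vdash' V$ for some finite $X \subseteq \alpha$.
This is an entailment relation containing $\vdash'$.
If $\emptyset \vdash'' \emptyset$, then by Proposition \ref{prop:cons}
the ideal element $\alpha$ would have an inconsistent subset, which is impossible.
By completeness, $\vdash''$ has an ideal element $\beta$.
This is also an ideal element of $\vdash'$, hence a lattice map $L' \to B$.
It contains $f(\alpha)$, because $\vdash'' f(s)$ for every $s \in \alpha$.
\end{proof}

\section{A note on Heyting algebras}

Let $L$ be a Heyting algebra, with $\neg x = x \to 0$.
The Heyting algebra maps $L \to B$ are presented by the entailment relation $\vdash_H$
which has the further axioms
\[
(x,a), (y,b) \vdash_H (x \to y, a \to b). \tag{$\to$}
\]
In \cite[Section 4]{rw} this relation is analysed by interpreting it
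over the Boolean algebra of regular elements of $L$.
Our proof applies to it directly.

\begin{prop}
A finite set $X \subseteq L \times B$ is inconsistent for $\vdash_H$
if and only if $u_e(X) \leq \neg\neg v_e(X)$ for some $e \in \At B$.
\end{prop}

\begin{proof}
Allow $\to$ in terms.
Lemma \ref{lem:two} then holds for Heyting algebras.
Indeed, its proof uses only the maps $\two \to L$ and $L \to [0,z]$,
and these preserve implication, where $[0,z]$ has the implication $z \wedge (x \to y)$.
In Lemma \ref{lem:system} the term $t$ may now also be $\xi_i \to \xi_j$.
So if $X$ is inconsistent, we find an atom $e$ and elements $u, v$
as in the proof of Theorem \ref{thm:main}.
In place of \eqref{eq:interval} use the map $L \to [0,z]$ with $z = u \wedge \neg v$,
which again sends every $x \geq u$ to the top and every $x \leq v$ to the bottom.
We obtain $u \wedge \neg v = 0$, that is, $u \leq \neg\neg v$.

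For the converse, $X \vdash_H (v,b)$ implies $X \vdash_H (\neg\neg v, b)$
by $(\bot)$ and two uses of $(\to)$.
The second half of the proof of Theorem \ref{thm:main} thus applies with $\neg\neg v$ in place of $v$.
\end{proof}

\section{Conclusion}

The proof keeps apart three things that are treated together in \cite{rw}.
The derivation is dealt with by a soundness check,
in which neither atoms nor inequalities occur and totality is the easiest axiom.
The lattice is dealt with by Lemma \ref{lem:two}, which mentions neither $B$ nor entailment.
The Boolean algebra contributes only the fact that equations in $\two^{\At B}$
are solved coordinate by coordinate.
Once the derivation has been traded for finitely many equations,
the choice of the atom is a decidable matter, whatever the lattice.

\begin{thebibliography}{11}

\bibitem{ar}
Peter Aczel and Michael Rathjen.
\newblock Notes on constructive set theory.
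\newblock Report No.~40, Institut Mittag-Leffler, 2000/01.

\bibitem{balbes}
Raymond Balbes.
\newblock Projective and injective distributive lattices.
\newblock {\em Pacific J.~Math.}, 21(3):405--420, 1967.

\bibitem{bb}
Bernhard Banaschewski and G\"unter Bruns.
\newblock Injective hulls in the category of distributive lattices.
\newblock {\em J.~Reine Angew.~Math.}, 232:102--109, 1968.

\bibitem{cc}
Jan Cederquist and Thierry Coquand.
\newblock Entailment relations and distributive lattices.
\newblock In {\em Logic Colloquium '98}, volume~13 of {\em Lecture Notes in Logic}. A K Peters, 2000.

\bibitem{cl}
Thierry Coquand and Henri Lombardi.
\newblock Hidden constructions in abstract algebra: Krull dimension of distributive lattices and commutative rings.
\newblock In {\em Commutative Ring Theory and Applications (Fez, 2001)}, volume 231 of
{\em Lecture Notes in Pure and Applied Mathematics}, pages 477--499. Dekker, New York, 2003.
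\newblock arXiv:1801.00097.

\bibitem{clr}
Michel Coste, Henri Lombardi, and Marie-Fran\c{c}oise Roy.
\newblock Dynamical method in algebra: effective Nullstellens\"atze.
\newblock {\em Ann.~Pure Appl.~Logic}, 111(3):203--256, 2001.

\bibitem{lq}
Henri Lombardi and Claude Quitt\'e.
\newblock {\em Commutative Algebra: Constructive Methods}.
\newblock Springer, Dordrecht, 2015.
\newblock arXiv:1605.04832.

\bibitem{rw}
Davide Rinaldi and Daniel Wessel.
\newblock Extension by conservation. Sikorski's theorem.
\newblock {\em Log.~Methods Comput.~Sci.}, 14(4:8):1--17, 2018.
\newblock arXiv:1612.07345.

\bibitem{rwcut}
Davide Rinaldi and Daniel Wessel.
\newblock Cut elimination for entailment relations.
\newblock {\em Arch.~Math.~Logic}, 58:605--625, 2019.

\bibitem{scott}
Dana Scott.
\newblock Completeness and axiomatizability in many-valued logic.
\newblock In {\em Proceedings of the Tarski Symposium}, volume~25 of {\em Proc.~Sympos.~Pure Math.},
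pages 411--435. Amer.~Math.~Soc., Providence, RI, 1974.

\bibitem{sikorski}
Roman Sikorski.
\newblock {\em Boolean Algebras}.
\newblock Springer, Berlin, third edition, 1969.

\end{thebibliography}

\end{document}
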